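# Coarse median groups have finite rank, and Kazhdan rigidity needs no rank hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeidler proved that a finitely generated group with a uniformly left-invariant coarse median *of finite rank* receives only finitely many conjugacy classes of homomorphisms from a given Kazhdan group. We remove the rank hypothesis. The reason is a structure theorem: every coarse median on a connected graph of bounded valence has finite rank. We also weaken uniform invariance to sublinear invariance, and we bound the number of conjugacy classes uniformly in the target. As further consequences, every coarse median group has property A, and Thompson's group $F$ is not coarse median.

## 1. Introduction

Write $a\approx_e b$ for $d(a,b)\le e$. Following Bowditch [B1], a *coarse median* on a metric space $X$ is a map $\mu\colon X^3\to X$ for which there are a constant $k$ and a non-decreasing function $h$ with the following properties.

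- **(C1)** $d(\mu(a,b,c),\mu(a',b',c'))\le k\,(d(a,a')+d(b,b')+d(c,c'))+h(0)$.
- **(C2)** For every finite non-empty $A\subseteq X$ there are a finite median algebra $M$ and maps $\pi\colon A\to M$, $\lambda\colon M\to X$ such that, for all $a\in A$ and $\xi,\xi',\xi''\in M$,
$$\lambda\pi(a)\approx_{h(|A|)}a,\qquad \lambda\mu_M(\xi,\xi',\xi'')\approx_{h(|A|)}\mu(\lambda\xi,\lambda\xi',\lambda\xi'').$$

The coarse median has *rank at most $r$* if, for some $h$, the algebra $M$ can always be chosen of rank at most $r$.

Finitely generated groups carry word metrics. A coarse median on such a group $G$ is *sublinearly left-invariant* if
$$d\big(g\mu(a,b,c),\,\mu(ga,gb,gc)\big)\le\eta(\operatorname{diam}\{a,b,c\})\qquad(g,a,b,c\in G)\tag{1}$$
for some non-decreasing $\eta$ with $\eta(t)/t\to0$ as $t\to\infty$. It is *uniformly left-invariant* if $\eta$ can be taken constant.

### Previous results

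Paulin [P] proved that a hyperbolic group with property (T) has finite outer automorphism group. Behrstock, Druţu and Sapir [BDS] proved that a Kazhdan group has only finitely many conjugacy classes of homomorphisms to a mapping class group. Zeidler generalised both results.

> **Theorem** ([Z, Theorem 5.6]). If $G$ is finitely generated and has a uniformly left-invariant coarse median of finite rank, and $H$ has property (T), then there are finitely many conjugacy classes of homomorphisms $H\to G$.

Fioravanti [F, Corollary E] extended this to further sources $H$, namely certain irreducible lattices in products. His targets are the same as Zeidler's.

Say that a group has *property $\mathrm{FM}_r$* if each of its isometric actions on a complete connected median metric space of rank at most $r$ has a fixed point. Kazhdan groups have $\mathrm{FM}_r$ for every finite $r$ [Z, Theorem 3.7], and so do Fioravanti's lattices [F, Theorem C(2)]. Both finiteness theorems rest on this property. It fails in infinite rank even for $\mathbb Z/2$, which acts without fixed points on the measure algebra of $[0,1]$ by complementation.

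Niblo, Wright and Zhang [NWZ1, NWZ2] gave several characterisations of the condition "rank at most $r$". To my knowledge, no a priori bound on the rank of a coarse median group was known. Finite rank is assumed in addition to bounded geometry in [ŠW], and still in recent work such as [OS].

### New results

**Theorem 1.** *Let $G$ be a finitely generated group with a sublinearly left-invariant coarse median, with no assumption on its rank. Let $H$ be a finitely generated group with property (T). Then there are only finitely many conjugacy classes of homomorphisms $H\to G$.*

*Their number is bounded in terms of $H$, the number of generators of $G$, the constants $k$ and $h(5)$, and the function $\eta$ alone. Moreover, there is a finite $r$, independent of $H$, such that property (T) can be replaced by $\mathrm{FM}_r$.*

This contains the theorems of Zeidler and Fioravanti. In particular, if such a group $G$ has property (T), then $\operatorname{Out}(G)$ is finite.

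The main new ingredient involves no group. Recall that a *median algebra* is a set with a ternary operation satisfying
$$\begin{gathered}\mu(x,y,z)=\mu(x,z,y),\qquad \mu(x,y,z)=\mu(y,z,x),\qquad \mu(x,x,y)=x,\\ \mu(\mu(x,y,z),a,b)=\mu(x,\mu(y,a,b),\mu(z,a,b)).\end{gathered}\tag{2}$$
For $K\ge1$, call a ternary operation on a metric space a *$K$-median* if the two sides of each identity in (2) are always within distance $K$, and
$$d(\mu(a,b,c),\mu(a',b',c'))\le K\big(d(a,a')+d(b,b')+d(c,c')\big)+K.\tag{3}$$
Applying (C2) to sets of at most five points shows that every coarse median is a $K$-median, with $K$ depending only on $k$ and $h(5)$.

We identify a connected graph with its vertex set, equipped with the path metric. Throughout, $v\ge2$ is an integer.

**Theorem 2.** *For every $K$ there is an integer $R=R(K)$ such that every $K$-median on a connected graph of valence at most $v$ is a coarse median of rank at most*
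$$r(K,v):=v^{R+1}.$$
*The function $h$ witnessing this rank can be chosen to depend only on $K$ and $v$. In particular, every coarse median on a finitely generated group has finite rank.*

So the rank hypothesis can be dropped because coarse median groups of infinite rank do not exist.

We deduce Theorem 1 from a statement which assumes neither properness nor cocompactness. A *$K$-quasi-action* of $H$ on $X$ is a family of maps $x\mapsto\gamma\cdot x$, for $\gamma\in H$, such that
$$d(\gamma\cdot x,\gamma\cdot y)\le Kd(x,y)+K,\qquad 1\cdot x\approx_K x,\qquad \gamma\cdot(\gamma'\cdot x)\approx_K(\gamma\gamma')\cdot x.$$
It *$\eta$-preserves* $\mu$ if each of these maps satisfies the inequality (1).

**Theorem 3.** *Fix $K$, $v$ and a non-decreasing sublinear function $\eta$. Let $H$ be a group with a finite generating set $S$ and with property $\mathrm{FM}_{r(K,v)}$, for instance a Kazhdan group. Then there is a constant $D$ with the following property. For every connected graph $X$ of valence at most $v$, every $K$-median $\mu$ on $X$, and every $K$-quasi-action of $H$ on $X$ that $\eta$-preserves $\mu$, some vertex $x$ satisfies $d(x,s\cdot x)\le D$ for all $s\in S$.*

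### The idea behind Theorem 2

In a CAT(0) cube complex, an $n$-cube gives $n$ edges at a vertex, so the valence bounds the dimension. In a coarse median space, an $n$-cube is only defined up to an error that grows with $n$. Counting points near a corner therefore gives no bound.

We get around this by placing a very large grid inside the cube. A pigeonhole argument finds grid points at which certain approximate equalities hold *exactly*. These exact equalities produce $n$ directions at one point whose pairwise overlaps are bounded *independently of $n$*. Counting then works. This is Proposition 8.

The remaining steps adapt known arguments, which are credited where they occur.

## 2. Preliminaries

A *wall* of a median algebra is a partition into two non-empty convex subsets. Equivalently, it is the partition given by a surjective homomorphism to $\{0,1\}$ with the majority operation. Two walls *cross* if all four intersections of their sides are non-empty. The *rank* is the supremum of those $n$ for which $\{0,1\}^n$ embeds as a subalgebra.

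We use the following standard facts; see [B1] and [Z, §2].

- **(F1)** Walls separate points. Hence every median algebra embeds in a power of $\{0,1\}$.
- **(F2)** A median algebra generated by $m$ elements has at most $2^{2^m}$ elements.
- **(F3)** A finite median algebra is the vertex set of a CAT(0) cube complex, whose hyperplanes correspond to the walls. Any two vertices are joined by an edge path that crosses exactly the walls separating them, once each. Any $n$ pairwise crossing walls are the walls dual to the edges of some $n$-cube. The rank is the largest number of pairwise crossing walls.

Crossing walls pull back to crossing walls under a surjective homomorphism. So the rank of a finite median algebra does not increase on passing to a quotient.

A *term* is a formal expression built from variables using $\mu$. An *implication* has finitely many equations between terms as its hypotheses, possibly none, and one such equation as its conclusion. It is *valid* if it holds for every assignment of the variables in $\{0,1\}$.

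For identities, the next lemma is a familiar principle; see [NWZ1, §3], which builds on work of Bowditch and on Zeidler's thesis.

**Lemma 4 (transfer).** *Given a valid implication and numbers $K\ge1$ and $e\ge0$, there is $e'$ with the following property. In any metric space with a $K$-median, an assignment satisfying the hypotheses up to distance $e$ satisfies the conclusion up to distance $e'$.*

*Proof.* Suppose not. Then for each $j\in\mathbb N$ there is a space $X_j$ with a $K$-median, and an assignment in $X_j$ that satisfies the hypotheses up to $e$ but violates the conclusion by more than $j$.

In $\prod_jX_j$, identify $(a_j)$ with $(b_j)$ when $\sup_jd(a_j,b_j)<\infty$. By (3), the coordinatewise operation descends to the quotient. There it satisfies (2) exactly, so the quotient is a median algebra.

The given assignments define an assignment in this algebra that satisfies the hypotheses and violates the conclusion. By (F1), some homomorphism to $\{0,1\}$ separates the two sides of the conclusion. This contradicts validity. ∎

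From here until the end of Section 3, $X$ is a connected graph of valence at most $v$, and $\mu$ is a $K$-median on $X$. A ball of radius $t$ in $X$ has at most $v^{t+1}$ vertices.

**Lemma 5.** *If $a,b\in X$ and $0\le s\le d(a,b)-2K$, then there is $q\in X$ with*
$$s\le d(a,\mu(a,b,q))\le s+2K.$$

*Proof.* Put $f(q)=d(a,\mu(a,b,q))$. We have $\mu(a,b,a)\approx_{2K}a$ and $\mu(a,b,b)\approx_{2K}b$. Hence $f(a)\le2K$ and $f(b)\ge s$. By (3), $f$ changes by at most $2K$ along an edge. On an edge path from $a$ to $b$, take the first vertex $q$ with $f(q)\ge s$. ∎

## 3. The rank is finite

### 3.1. Two constants that depend only on $K$

When points $o,p$ are given, we write
$$a\wedge b=\mu(o,a,b),\qquad a\vee b=\mu(p,a,b).$$

**Lemma 6.** *There is $c=c(K)$ with the following property. Let $o,p,x,x'\in X$, and let $z,w,w'$ lie in the image of the map $\mu(o,p,\cdot)$. If*
$$x\vee w=x\vee z,\qquad x'\vee w'=x'\vee z,\qquad (x\wedge x')\wedge w=(x\wedge x')\wedge z,\tag{4}$$
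*then $\mu(z,w,w')\approx_c z$.*

*Proof.* Regard $z,w,w'$ as the terms $\mu(o,p,u_0)$, $\mu(o,p,u_1)$, $\mu(o,p,u_2)$. By Lemma 4 with $e=0$, it suffices to show that (4) implies $\mu(z,w,w')=z$ in $\{0,1\}$.

Suppose that $\mu(z,w,w')\ne z$. Then $w=w'\ne z$, and in particular $o\ne p$. In $\{0,1\}$, the map $\mu(a,b,\cdot)$ is the identity whenever $a\ne b$. So the first two equations in (4) force $x=x'=p$. Then $x\wedge x'=p$, and the third equation says that $w=z$. This is a contradiction. ∎

**Lemma 7.** *There is an integer $R=R(K)$ with the following property. Suppose that $z,w_1,\dots,w_n\in X$ satisfy $d(z,w_i)\ge R$ for all $i$, and $\mu(z,w_i,w_j)\approx_c z$ for all $i\ne j$. Then $n\le v^{R+1}$.*

*Proof.* Consider the implication
$$\mu(z,w,w')=z,\quad \mu(z,w,q)=\mu(z,w',q')\quad\Longrightarrow\quad\mu(z,w,q)=z.$$
It is valid. Indeed, suppose that in $\{0,1\}$ the common value in the second hypothesis differs from $z$. Then $w\ne z$ and $w'\ne z$, contrary to the first hypothesis.

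Let $c'$ be the constant given by Lemma 4 for $e=c$, and choose an integer $R\ge c'+1+2K$. By Lemma 5 with $s=c'+1$, there are points $y_i=\mu(z,w_i,q_i)$ with
$$c'<d(z,y_i)\le R.$$
If $y_i=y_j$ for some $i\ne j$, then $y_i\approx_{c'}z$ by the choice of $c'$, which is false. So $y_1,\dots,y_n$ are distinct vertices of the ball of radius $R$ about $z$. ∎

Fix this $R$, and put
$$r=v^{R+1},\qquad n=r+1.$$
The constants introduced below may depend on $n$, but $c$ and $R$ do not.

### 3.2. There are no large coarse $n$-cubes

**Proposition 8.** *For every $e\ge0$ there is $L=L(K,v,e)$ with the following property. If $o,p,x_1,\dots,x_n\in X$ satisfy*
$$\mu(o,p,x_i)\approx_e x_i\ \text{ for all } i,\qquad \mu(o,x_i,x_j)\approx_e o\ \text{ for all } i\ne j,\tag{5}$$
*then $d(o,x_i)<L$ for some $i$.*

*Proof.* **Step 1: coordinates.** For $q=(q_1,\dots,q_n)\in X^n$, put
$$\Phi(q)=\mu\big(o,\,p,\,(x_1\wedge q_1)\vee\dots\vee(x_n\wedge q_n)\big),$$
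where the join is bracketed from the left. We claim that there is an integer $E=E(K,v,e)$ such that, for all $q,q'\in X^n$ and all $i$:

- **(a)** $x_i\wedge\Phi(q)\approx_E x_i\wedge q_i$;
- **(b)** $x_i\vee\Phi(q)\approx_E x_i\vee\Phi(q')$ whenever $q$ and $q'$ differ only in the $i$-th entry;
- **(c)** $(x_i\wedge x_j)\wedge\Phi(q)\approx_E o$ for all $j\ne i$.

These are the conclusions of finitely many implications with hypotheses (5). By Lemma 4, it suffices to check their exact versions in $\{0,1\}$.

If $o=p$, then every $x_i$ equals $o$, and so does each side of (a), (b) and (c). Otherwise, by symmetry, we may take $o=0$ and $p=1$. Then $\wedge$ and $\vee$ are minimum and maximum, and at most one $x_i$ equals $1$. This gives (c). If $x_i=1$, then $\Phi(q)=q_i$, and both (a) and (b) hold. If $x_i=0$, then $\Phi(q)$ does not depend on $q_i$, and again both hold. This proves the claim.

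Note that $E$ does not depend on the distances $d(o,x_i)$.

**Step 2: a grid.** Put
$$\beta=v^{E+1},\qquad N=n\beta^n+1,\qquad T=KR+2E+3K,\qquad L=NT+2K.$$
Suppose, for a contradiction, that $d(o,x_i)\ge L$ for all $i$. By Lemma 5 there are points $q_{i,m}$, for $1\le i\le n$ and $1\le m\le N$, with
$$mT\le d(o,\,x_i\wedge q_{i,m})\le mT+2K.$$
For $t=(t_1,\dots,t_n)\in\{1,\dots,N\}^n$, define
$$z_t=\Phi(q_{1,t_1},\dots,q_{n,t_n}).$$

An *$i$-line* is a set of $N$ indices $t$ that agree in all coordinates except the $i$-th. If $t\ne t'$ lie on the same $i$-line, then (a) and (3) give
$$T-2K\le d\big(x_i\wedge q_{i,t_i},\,x_i\wedge q_{i,t'_i}\big)\le 2E+K\,d(z_t,z_{t'})+K.$$
By the choice of $T$, it follows that
$$d(z_t,z_{t'})\ge R.\tag{6}$$

**Step 3: pigeonhole.** Define the *$i$-label* of $t$ to be the $n$-tuple of vertices
$$\ell_i(t)=\Big(x_i\vee z_t,\ \big((x_i\wedge x_j)\wedge z_t\big)_{j\ne i}\Big).$$
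As $t$ runs over one $i$-line, each entry of $\ell_i(t)$ stays in a ball of radius $E$, by (b) and (c). So $\ell_i$ takes at most $\beta^n$ values on each $i$-line.

Call $t$ *$i$-isolated* if no other index on its $i$-line has the same $i$-label. There are $N^{n-1}$ $i$-lines, and each contains at most $\beta^n$ $i$-isolated indices. So the number of indices that are $i$-isolated for some $i$ is at most
$$n\beta^nN^{n-1}<N^n.$$
Choose an index $t$ that is not $i$-isolated for any $i$. For each $i$, choose $t^{(i)}\ne t$ on the $i$-line of $t$ with $\ell_i(t^{(i)})=\ell_i(t)$. Put $z=z_t$ and $w_i=z_{t^{(i)}}$.

**Step 4: the contradiction.** For $i\ne j$, equality of labels gives the exact equations
$$x_i\vee w_i=x_i\vee z,\qquad x_j\vee w_j=x_j\vee z,\qquad (x_i\wedge x_j)\wedge w_i=(x_i\wedge x_j)\wedge z.$$
By the definition of $\Phi$, the points $z,w_i,w_j$ lie in the image of $\mu(o,p,\cdot)$. So Lemma 6 gives $\mu(z,w_i,w_j)\approx_c z$. By (6), $d(z,w_i)\ge R$ for all $i$. Lemma 7 now yields $n\le v^{R+1}=n-1$, a contradiction. ∎

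### 3.3. Proof of Theorem 2

Proposition 8 verifies the rank criterion of Niblo, Wright and Zhang [NWZ1, Theorem 4.11]. We include the deduction of the rank bound because we need its constants to be uniform. The use of free median algebras follows [NWZ1, §3].

Let $A\subseteq X$ have $m\ge1$ elements, and let $M$ be the free median algebra on $A$. It is finite by (F2). Represent each $\xi\in M$ by a term $P_\xi$, with the generators representing themselves. Make these choices once for each $m$. Let $\lambda(\xi)\in X$ be the value of $P_\xi$ in $X$, so that $\lambda(a)=a$ for $a\in A$.

The finitely many identities $P_{\mu(\xi,\xi',\xi'')}=\mu(P_\xi,P_{\xi'},P_{\xi''})$ are valid. So Lemma 4 gives $e=e(K,m)$ with
$$\lambda\mu(\xi,\xi',\xi'')\approx_e\mu(\lambda\xi,\lambda\xi',\lambda\xi'')\qquad(\xi,\xi',\xi''\in M).\tag{7}$$
Let $L=L(K,v,e)$. Call a wall of $M$ *thick* if every edge $\{\xi,\xi'\}$ dual to it has $d(\lambda\xi,\lambda\xi')\ge L$. Call it *thin* otherwise.

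*No $n$ thick walls cross pairwise.* Otherwise they are dual to the edges of an $n$-cube, by (F3). Take a vertex of this cube, the opposite vertex, and the $n$ neighbours of the first vertex in the cube. By (7), their images $o,p,x_1,\dots,x_n$ under $\lambda$ satisfy (5). By thickness, $d(o,x_i)\ge L$ for all $i$. This contradicts Proposition 8.

*All edges dual to thin walls have short image.* A thin wall has a dual edge $\{\xi,\xi'\}$ with $d(\lambda\xi,\lambda\xi')<L$. Let $\{\zeta,\zeta'\}$ be any edge dual to the same wall, with $\zeta$ on the side of $\xi$. Then $\zeta=\mu(\zeta,\zeta',\xi)$ and $\zeta'=\mu(\zeta,\zeta',\xi')$. By (7) and (3),
$$d(\lambda\zeta,\lambda\zeta')\le KL+K+2e.$$

We now collapse the thin walls. The thick walls define a homomorphism from $M$ to a power of $\{0,1\}$. Let $M'$ be its image and $\rho\colon M\to M'$ the resulting surjection.

Two points in one fibre of $\rho$ are separated only by thin walls. By (F3), they are joined by a path of fewer than $|M|$ edges, all dual to thin walls. So the $\lambda$-image of each fibre has diameter at most
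$$\Delta=2^{2^m}(KL+K+2e).$$

A wall of $M'$ pulls back to a wall of $M$ that splits no fibre. Such a wall is thick, because the two ends of an edge dual to a thin wall lie in one fibre. Crossing walls pull back to crossing walls, so $M'$ has rank at most $n-1=r$.

Choose any set-theoretic section $\sigma\colon M'\to M$ of $\rho$. Put $\lambda'=\lambda\sigma$ and $\pi'=\rho|_A$. For $a\in A$, the points $a$ and $\sigma\rho(a)$ lie in one fibre, so $\lambda'\pi'(a)\approx_\Delta a$. For $\alpha,\alpha',\alpha''\in M'$, the points $\sigma\mu(\alpha,\alpha',\alpha'')$ and $\mu(\sigma\alpha,\sigma\alpha',\sigma\alpha'')$ also lie in one fibre. Together with (7), this gives
$$\lambda'\mu(\alpha,\alpha',\alpha'')\approx_{\Delta+e}\mu(\lambda'\alpha,\lambda'\alpha',\lambda'\alpha'').$$

Thus (C2) holds with an algebra of rank at most $r$ and with error $\Delta+e$, which depends only on $K$, $v$ and $m$. Condition (C1) is (3). Taking running maxima in $m$ makes $h$ non-decreasing. ∎

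## 4. Homomorphisms

We use the following result of Zeidler [Z, Proposition 3.3 and Lemma 3.5], which builds on [B2].

> **Rectification.** Let $(Y,\mu)$ be a median algebra of finite rank, with a metric $d'$ for which $\mu$ is Lipschitz. Suppose there is $l\ge1$ such that any $y,y'\in Y$ are joined by an $l$-Lipschitz path $[0,d'(y,y')]\to Y$. Then $Y$ has a median metric that induces $\mu$, is bi-Lipschitz equivalent to $d'$, and is invariant under every $d'$-isometry preserving $\mu$.

### Proof of Theorem 3

This is the Bestvina–Paulin rescaling argument, as in [P] and [Z, §5], applied to a varying sequence of spaces.

We may assume that $S$ is symmetric. If the theorem fails, there are graphs $X_j$, $K$-medians $\mu_j$ and quasi-actions as in the statement such that
$$\delta_j:=\min_{x\in X_j}\max_{s\in S}d(x,s\cdot x)\longrightarrow\infty.$$
Let $o_j$ attain the minimum. Fix a non-principal ultrafilter $\omega$, and let $(Y,d)$ be the ultralimit of the pointed spaces $(X_j,d/\delta_j,o_j)$. It is a complete geodesic space.

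The additive errors in (2) and (3) vanish in the limit. So the $\mu_j$ induce a median algebra operation $\mu$ on $Y$ that is $K$-Lipschitz in each variable.

*The rank of $Y$ is at most $r=r(K,v)$.* We argue as in [B1, §9]. Let $Q\subseteq Y$ be a finite subalgebra, and represent each of its points by a sequence. Apply Theorem 2 to the set of $j$-th terms of these sequences. This gives algebras $M_j$ of rank at most $r$ and maps $\pi_j\colon Q\to M_j$ and $\lambda_j\colon M_j\to X_j$ as in (C2), with errors bounded independently of $j$.

We may assume that $\pi_j(Q)$ generates $M_j$. By (F2), there are then only finitely many isomorphism types of pairs $(M_j,\pi_j)$. So we may assume that $(M_j,\pi_j)=(M,\pi)$ for $\omega$-almost all $j$.

Each $\xi\in M$ is the value of a term in $\pi(Q)$, so $d(o_j,\lambda_j\xi)=O(\delta_j)$. Hence the $\lambda_j$ induce a median homomorphism $M\to Y$ whose image contains $Q$. Thus $Q$ is a subalgebra of a quotient of $M$, and has rank at most $r$.

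*The limit action.* For $s\in S$ and $\gamma\in H$,
$$d(o_j,(s\gamma)\cdot o_j)\le\delta_j+K\,d(o_j,\gamma\cdot o_j)+2K.$$
By induction on word length, $d(o_j,\gamma\cdot o_j)=O(\delta_j)$ for each $\gamma$. So the quasi-actions induce an action of $H$ on $Y$ by $K$-Lipschitz maps. This action preserves $\mu$, because $\eta(C\delta_j)/\delta_j\to0$ for every $C$.

By the definition of $\delta_j$, every $y\in Y$ satisfies $\max_{s\in S}d(y,sy)\ge1$. So the action has no fixed point.

*The contradiction.* Put $d'(y,y')=\sup_{\gamma\in H}d(\gamma y,\gamma y')$. This is an $H$-invariant metric with $d\le d'\le Kd$, so $\mu$ is Lipschitz for $d'$. A $d$-geodesic from $y$ to $y'$, linearly reparametrised by $[0,d'(y,y')]$, is $K$-Lipschitz for $d'$.

Rectification now gives an $H$-invariant median metric on $Y$ that induces $\mu$ and is bi-Lipschitz equivalent to $d$. With this metric, $Y$ is a complete connected median space of rank at most $r$. By $\mathrm{FM}_r$ the action has a fixed point, a contradiction. ∎

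### Proof of Theorem 1

Let $X$ be the Cayley graph of $G$, of valence at most $v$. The coarse median is a $K$-median, with $K$ depending only on $k$ and $h(5)$. Put $r=r(K,v)$. Let $H$ have a finite generating set $S$ and property $\mathrm{FM}_r$; this covers the case of property (T).

A homomorphism $\varphi\colon H\to G$ defines an isometric action on $X$ by left multiplication, and this action $\eta$-preserves $\mu$. By Theorem 3 there is $x\in G$ such that $x^{-1}\varphi(s)x$ has word length at most $D$ for every $s\in S$. Here $D$ depends only on $H$, $S$, $K$, $v$ and $\eta$.

A homomorphism is determined by its values on $S$. So there are at most $v^{(D+1)|S|}$ conjugacy classes. ∎

## 5. Consequences and limits

**Corollary 9.** *Let $G$ be a compactly generated locally compact group whose word metric admits a sublinearly left-invariant coarse median. Let $H$ be a Kazhdan group with finite generating set $S$. Then there is a compact set $C\subseteq G$ such that every homomorphism $H\to G$ has a conjugate sending $S$ into $C$.*

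*Proof.* Let $U$ be a compact symmetric generating neighbourhood of $1$. Let $X\subseteq G$ be maximal such that the sets $xU$, for $x\in X$, are pairwise disjoint. Then $G=XU^2$. Join distinct $x,x'\in X$ when $x^{-1}x'\in U^5$. The resulting graph is connected and quasi-isometric to $G$. Its valence is at most the ratio of the left Haar measures of $U^6$ and $U$.

Transport the coarse median and the left action of $G$ to $X$ along this quasi-isometry. For suitable $K$ and sublinear $\eta$, we obtain a $K$-median and a $K$-quasi-action of $G$ that $\eta$-preserves it.

Apply Theorem 3 to the composite of this quasi-action with a homomorphism $\varphi\colon H\to G$. We find $x\in G$ with $x^{-1}\varphi(S)x\subseteq U^{D'}$, where $D'$ does not depend on $\varphi$. ∎

The next corollary needs no invariance.

**Corollary 10.** *Let $G$ be a finitely generated group that admits a coarse median. Then $G$ has property A, and $\mathbb Z^m$ does not embed quasi-isometrically in $G$ for large $m$. In particular, Thompson's group $F$ admits no coarse median.*

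*Proof.* By Theorem 2 the coarse median has some finite rank $r$. Špakula and Wright [ŠW] proved property A for uniformly locally finite quasigeodesic coarse median spaces of finite rank and at most exponential growth. Bowditch [B1, §2] proved that $\mathbb R^{r+1}$ does not embed quasi-isometrically in a geodesic coarse median space of rank at most $r$. Finally, $F$ contains a quasi-isometrically embedded $\mathbb Z^m$ for every $m$ [Bu]. ∎

**Bounded valence cannot be dropped from Theorem 3.** Let $H$ be an infinite Kazhdan group, with a finite symmetric generating set $S$ and word length $|\cdot|$. For $m\in\mathbb N$, let $X_m$ be the set of functions $f\colon H\to\mathbb Z$ such that $f-m|\cdot|$ is bounded.

With the supremum metric, $X_m$ is a connected graph, and the pointwise median is a $1$-median on it. The group $H$ acts by translation of the argument, preserving both the metric and the median.

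If every $s\in S$ moves $f$ by at most $D$, then $|f(\gamma)-f(1)|\le D|\gamma|$ for all $\gamma\in H$. This forces $D\ge m$, so no uniform $D$ exists.

**Finite generation of $G$ cannot be replaced by properness of the metric in Theorem 1.** Give the infinite dihedral group $D_\infty$ the word metric $d$ of its two generating involutions, so that it is isometric to $\mathbb Z$. On $G=\bigoplus_{i\ge1}D_\infty$, the formula $\sum_i i\,d(g_i,g_i')$ defines a proper left-invariant median metric. Its median is an exactly invariant coarse median. Yet the Kazhdan group $\mathbb Z/2$ has infinitely many pairwise non-conjugate embeddings in $G$.

I do not know whether the invariance hypothesis in Theorem 1 can be removed altogether.
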